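\documentclass[peerreview,a4paper,12pt]{IEEEtran}

\usepackage{amsthm}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}

\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\sloppy

\title{A Short Proof of the Polar Coding Theorem for Arbitrary Classical-Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Nasser and Renes. For every classical-quantum (cq) channel whose input alphabet is a finite Abelian group, polar codes based on the group operation achieve the symmetric Holevo information. Their encoding complexity is $O(N\log N)$, and their error probability under quantum successive cancellation decoding is below $2^{-N^\beta}$ for any $\beta<\frac12$. The proof does not need the synthetic channels to converge. It stops the polarization process at the first channel whose information is accounted for by a reliably decodable quotient of the input group. A long run of plus transformations always produces such a channel, optional stopping gives the rate, and unrolling one recursion gives the error probability. Multilevel polarization follows as a corollary.
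\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{Arikan} achieve the symmetric capacity of binary-input channels with $O(N\log N)$ encoding and decoding, where $N$ is the blocklength. A recursive transformation turns $N$ uses of a channel into $N$ synthetic channels with the same total information, most of which are nearly noiseless or nearly useless. Sending data over the first kind gives an error probability below $2^{-N^\beta}$ for every $\beta<\frac12$ \cite{ArikanTelatar}.

On larger alphabets, addition modulo two is replaced by another operation. Alphabets of prime size were treated in \cite{SasogluTelAri}, the groups $\mathbb{Z}_{2^r}$ in \cite{ParkBarg}, all finite Abelian groups in \cite{SahebiPradhan}, and quasigroups in \cite{RajTelA}. Over an Abelian group, a typical synthetic channel reveals the coset of its input modulo some subgroup, and little else. This is known as multilevel polarization.

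Wilde and Guha \cite{WildeGuha} extended polar coding to binary-input cq-channels, and Nasser and Renes \cite{NR} to cq-channels over any finite Abelian group. The proof in \cite{NR} follows the plan of \cite{SahebiPradhan}. It attaches a submartingale to each subgroup. It then proves two-level polarization for each pair of subgroups of prime index in one another, by comparing information and fidelity in both directions, and assembles these pairs through the maximal subgroups of cyclic groups. A second pass, along chains of subgroups, obtains the speed of polarization from a theorem in \cite{SasogluThesis}.

Parts of this theory have since been simplified. Alsan and Telatar \cite{AlsanTelatar} derived binary polarization from an entropy inequality, and Hirche and Reeb \cite{HircheReeb} did so for binary-input cq-channels. Nasser \cite{NasserTop} gave a compactness proof of multilevel polarization for classical channels. It is based on the posterior distribution of the input given the output, so it does not carry over to quantum outputs. Tal \cite{Tal} shortened the passage from almost sure convergence to fast convergence. Mandal and Pfister \cite{MandalPfister} studied polar decoding over Abelian groups for covariant pure-state channels. For general cq-channels and general Abelian groups, we know of no proof other than that of \cite{NR}.

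In this paper, we prove the main theorem of \cite{NR} without first proving polarization. It is enough to meet \emph{one} good channel along each path of the process. Here ``good'' means that the cosets of some subgroup can be decoded reliably and carry nearly all of the information. A telescoping sum shows that every sufficiently long run of plus transformations contains such a channel. We stop there, and the optional stopping theorem shows that almost no rate has been lost. With high probability, the same cosets then remain decodable forever, with a doubly exponentially small error probability. The argument uses only the information martingale and needs no structure theory of subgroups. Beyond textbook facts, it quotes three general inequalities on quantum states, listed in Section~\ref{secPrel}.

Several ingredients are borrowed. The code and the decoder are those of \cite{NR}. So are the auxiliary bounds of Sections~\ref{secPrel} and~\ref{secProcess}, up to minor changes, and the fidelity recursions among them have classical antecedents in \cite{SasogluTelAri,SahebiPradhan}. We prove all of these bounds. Runs of plus signs were used in \cite{SasogluTelAri} to exclude intermediate limits of the information. Stopped polarization processes appear in \cite{WangDuursma} and \cite{Sriramu}. Lemma~\ref{lemUnroll} is a variant of an estimate of Hassani, Alishahi and Urbanke \cite{HAU}. Our contribution is the stopping rule of Section~\ref{secStop} and its use in place of the convergence analysis.

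Section~\ref{secPrel} fixes the notation, and Section~\ref{secProcess} describes the polarization process. We stop the process in Section~\ref{secStop} and follow it after the stopping time in Section~\ref{secRate}. Section~\ref{secCode} constructs the code and completes the proof of the main result, Theorem~\ref{theMain}. Three short computations are placed in the appendices.

\section{Preliminaries}
\label{secPrel}

Throughout, $(G,+)$ is an Abelian group of finite order $q\geq2$ (the case $q=1$ is trivial). Logarithms are natural unless a base is shown, and $h$ is the binary entropy function.

A cq-channel $W:x\longrightarrow\rho_x$ assigns a density matrix on a finite-dimensional system $B$ to each letter of a finite alphabet. The alphabet is $G$ unless stated otherwise. For a uniform input $X$, let $I(W)=I(X;B)$ be the symmetric Holevo information, and let $\mathbb{P}_e(W)$ be the least probability of error with which a POVM on $B$ can guess $X$. For a subgroup $H$ of $G$, define
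$$W[H]:D\in G/H\longrightarrow\rho_D=\frac{1}{|H|}\sum_{x\in D}\rho_x.$$
Then $I(W[H])=I(X\bmod H;B)$, which is at most $I(W)$ and at most $\log|G/H|$.

The fidelity of two positive semi-definite matrices is $F(A,A')=\|\sqrt{A}\sqrt{A'}\|_1$. It is multiplicative on tensor products and additive on direct sums, it satisfies $F(cA,cA')=cF(A,A')$ for $c\geq0$, and it lies in $[0,1]$ for density matrices. We write $F(W)$ for the average of $F(\rho_x,\rho_{x'})$ over pairs of distinct inputs, with $F(W)=0$ if there is only one input. We quote the following inequalities.

\begin{itemize}
\item \emph{Fuchs--van de Graaf \cite{FvdG}.} For density matrices $\rho$ and $\sigma$,
\begin{equation}
\label{eqFvdG}
\|\rho-\sigma\|_1\leq2\sqrt{1-F(\rho,\sigma)^2}\leq\sqrt{8\big(1-F(\rho,\sigma)\big)}.
\end{equation}
\item \emph{Alicki--Fannes \cite{AF}.} If $W:x\longrightarrow\rho_x$ and $W':x\longrightarrow\rho'_x$ have the same output system and $\frac1q\sum_{x\in G}\|\rho_x-\rho_x'\|_1\leq t\leq\frac12$, then
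\begin{equation}
\label{eqAF}
|I(W)-I(W')|\leq4t\log q+2h(t).
\end{equation}
This is the continuity of the conditional entropy of $X$ given $B$. The bound does not involve the dimension of $B$.
\item \emph{Barnum--Knill \cite{BK}.} For a cq-channel $W$ with $r$ inputs,
\begin{equation}
\label{eqBK}
\mathbb{P}_e(W)\leq\frac1r\sum_{x\neq x'}F(\rho_x,\rho_{x'})=(r-1)F(W).
\end{equation}
\end{itemize}

For $d\in G$ and a subgroup $H$, define
$$F_d(W)=\frac1q\sum_{x\in G}F(\rho_x,\rho_{x+d})\qquad\text{and}\qquad Z_H(W)=\max_{d\notin H}F_d(W),$$
with $Z_G(W)=0$. The parameter $Z_H$ controls how well the cosets of $H$ can be told apart.

\begin{myprop}
\label{propFid}
We have:
\begin{itemize}
\item[(i)] $F\big(\sum_iA_i,\sum_jA'_j\big)\leq\sum_{i,j}F(A_i,A'_j)$ for finite families of positive semi-definite matrices.
\item[(ii)] $F(W[H])\leq qZ_H(W)$ and $\mathbb{P}_e(W[H])\leq qZ_H(W)$ for every subgroup $H$.
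\end{itemize}
\end{myprop}
\begin{proof}
See Appendix~\ref{appFid}.
\end{proof}

For $\epsilon>0$, let $H_\epsilon(W)$ be the subgroup generated by $\{d\in G:\;F_d(W)>\epsilon\}$. By definition, for every subgroup $K$,
\begin{equation}
\label{eqSmallest}
H_\epsilon(W)\subset K\quad\Longleftrightarrow\quad Z_K(W)\leq\epsilon.
\end{equation}
Thus $H_\epsilon(W)$ is the smallest subgroup $K$ with $Z_K(W)\leq\epsilon$.

\subsection{Non-commutative union bound}

The decoder performs many measurements on one system, so we need to bound their combined effect.

\begin{mylem}
\label{lemUnion}
Let $\rho$ be a density matrix and let $0\leq\Pi_i\leq I$ for $1\leq i\leq r$. Then
$$1-\Tr\left(\sqrt{\Pi_r}\cdots\sqrt{\Pi_1}\,\rho\,\sqrt{\Pi_1}\cdots\sqrt{\Pi_r}\right)\leq2\sum_{i=1}^r\sqrt{1-\Tr(\Pi_i\rho)}.$$
\end{mylem}
\begin{proof}
See Appendix~\ref{appUnion}.
\end{proof}

\section{Polarization process}
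\label{secProcess}

Let $U_1,U_2$ be independent and uniform in $G$. Send $U_1+U_2$ and $U_2$ through two copies of $W$, with outputs $B_1$ and $B_2$. The channels $U_1\longrightarrow B_1B_2$ and $U_2\longrightarrow B_1B_2U_1$ are denoted by $W^-$ and $W^+$. Their output states are
$$\rho^-_x=\frac1q\sum_{u\in G}\rho_{x+u}\otimes\rho_u\qquad\text{and}\qquad\rho_x^+=\frac1q\sum_{u\in G}\rho_{u+x}\otimes\rho_x\otimes|u\rangle\langle u|.$$
Since $U_1+U_2$ and $U_2$ are also independent and uniform, the chain rule gives
\begin{equation}
\label{eqChain}
I(W^-)+I(W^+)=I(U_1U_2;B_1B_2)=2I(W).
\end{equation}

\begin{myprop}
\label{propStep}
For every $d\in G$,
$$F_d(W^+)=F_d(W)^2\qquad\text{and}\qquad F_d(W^-)\leq\sum_{e\in G}F_e(W)F_{d+e}(W).$$
\end{myprop}
\begin{proof}
See Appendix~\ref{appStep}.
\end{proof}

\begin{mycor}
\label{corStep}
For every subgroup $H$, we have $Z_H(W^+)=Z_H(W)^2$ and $Z_H(W^-)\leq qZ_H(W)$.
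\end{mycor}
\begin{proof}
The equality is immediate. If $d\notin H$, then $e$ and $d+e$ cannot both lie in $H$, so each of the $q$ terms $F_e(W)F_{d+e}(W)$ is at most $Z_H(W)$.
\end{proof}

For $s\in S_n:=\{-,+\}^n$, the synthetic channel $W^s$ is obtained from $W$ by applying $s_1,\ldots,s_n$ in that order. Let $\xi_1,\xi_2,\ldots$ be independent uniform signs, and put $W_0=W$ and $W_n=W_{n-1}^{\xi_n}$. By \eqref{eqChain}, $\{I(W_n)\}_{n\geq0}$ is a martingale with values in $[0,\log q]$.

\section{Polarization for arbitrary $(G,+)$}
\label{secStop}

We call a cq-channel $V$ \emph{$\epsilon$-settled} if
$$I(V)\leq\log|G/H_\epsilon(V)|+\epsilon.$$
For any channel $V$, the cosets of $H_\epsilon(V)$ can be decoded with error probability at most $q\epsilon$, by \eqref{eqSmallest} and Proposition~\ref{propFid}. If $V$ is $\epsilon$-settled, then using only these cosets costs at most $\epsilon$ in rate. This section proves the following theorem.

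\begin{mythe}
\label{theStop}
Let $\epsilon>0$, and let $\tau$ be the first $n$ for which $W_n$ is $\epsilon$-settled. Then $\tau$ is almost surely finite, and
$$\mathbb{E}\log|G/H_\epsilon(W_\tau)|\geq I(W)-\epsilon.$$
\end{mythe}

The theorem rests on the fact that plus transformations alone settle every channel in a bounded number of steps.

\begin{mylem}
\label{lemRun}
For every $\epsilon>0$ there is an integer $m$, depending only on $q$ and $\epsilon$, with the following property. If $V_0$ is any cq-channel and $V_{j+1}=V_j^+$, then one of $V_0,\ldots,V_{m-1}$ is $\epsilon$-settled.
\end{mylem}
\begin{proof}
Put $t=q\sqrt{8q/(m\epsilon)}$, and choose $m$ so large that $t\leq\frac12$ and $4t\log q+2h(t)\leq\epsilon$. Since $F_d(V_{j+1})=F_d(V_j)^2$, the following sum telescopes:
$$\sum_{j=0}^{m-1}\sum_{d\in G}F_d(V_j)\big(1-F_d(V_j)\big)=\sum_{d\in G}\big(F_d(V_0)-F_d(V_m)\big)\leq q.$$
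Hence some $V\in\{V_0,\ldots,V_{m-1}\}$ satisfies $F_d(V)(1-F_d(V))\leq q/m$ for all $d\in G$. We show that this $V$ is $\epsilon$-settled. Write $V:x\longrightarrow\rho_x$ and $H=H_\epsilon(V)$, and let
$$\Delta_d=\frac1q\sum_{x\in G}\|\rho_x-\rho_{x+d}\|_1.$$
If $d$ is one of the generators of $H$, that is, if $F_d(V)>\epsilon$, then
$$\Delta_d\stackrel{(a)}{\leq}\sqrt{8\big(1-F_d(V)\big)}\stackrel{(b)}{\leq}\sqrt{\frac{8q}{m\epsilon}}=\frac tq,$$
where (a) follows from \eqref{eqFvdG} and Jensen's inequality, and (b) from the choice of $V$. Every element of $H$ is a sum of at most $q$ generators, because the partial sums of a shortest such expression are distinct. The triangle inequality gives $\Delta_{d+e}\leq\Delta_d+\Delta_e$, and so $\Delta_d\leq t$ for all $d\in H$.

Now compare $V$ with the channel $V':x\longrightarrow\rho'_x=\frac1{|H|}\sum_{d\in H}\rho_{x+d}$. We have
$$\frac1q\sum_{x\in G}\|\rho_x-\rho'_x\|_1\leq\frac1{|H|}\sum_{d\in H}\Delta_d\leq t.$$
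The output of $V'$ depends only on $x\bmod H$, so $I(V')\leq\log|G/H|$. By \eqref{eqAF}, $I(V)\leq\log|G/H|+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theStop}]
Almost surely, the sequence $\xi_1,\xi_2,\ldots$ contains $m$ consecutive plus signs. By Lemma~\ref{lemRun}, the process has met an $\epsilon$-settled channel by the end of this run, so $\tau$ is finite. Optional stopping for the bounded martingale $I(W_n)$ gives
$$I(W)=\mathbb{E}\,I(W_\tau)\leq\mathbb{E}\log|G/H_\epsilon(W_\tau)|+\epsilon.$$
\end{proof}

\section{Rate of polarization}
\label{secRate}

To follow the process after time $\tau$, we unroll the recursion of Corollary~\ref{corStep}. Let $P_n$ be the number of plus signs among $\xi_1,\ldots,\xi_n$, and put $Y=\sum_{n\geq1}2^{-P_n}$. Since $\mathbb{E}\,2^{-P_n}=(3/4)^n$, we have $\mathbb{E}\,Y=3$.

\begin{mylem}
\label{lemUnroll}
For every cq-channel $W$, every subgroup $K$ and every sequence of signs with $Y<\infty$,
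$$Z_K(W_n)\leq\big(q^YZ_K(W)\big)^{2^{P_n}}\quad\text{for all }n\geq0.$$
\end{mylem}
\begin{proof}
We prove the bound with $Y_n=\sum_{i=1}^n2^{-P_i}\leq Y$ in place of $Y$, by induction on $n$. It is an equality for $n=0$. A plus sign squares the left side and doubles the exponent $2^{P_n}$. A minus sign leaves the exponent unchanged and multiplies the left side by at most $q=\big(q^{Y_n-Y_{n-1}}\big)^{2^{P_n}}$.
\end{proof}

\begin{mythe}
\label{theRate}
Let $0<\beta<\frac12$ and $z_n=2^{-2^{\beta n}}$. For $s\in S_n$ put $H_s=H_{z_n}(W^s)$, and let
$$R_n=\frac1{2^n}\sum_{s\in S_n}\log|G/H_s|.$$
Then $\displaystyle\liminf_{n\to\infty}R_n\geq I(W)$.
\end{mythe}
\begin{proof}
Fix $0<\epsilon<1$, take $\tau$ from Theorem~\ref{theStop}, and let $K=H_\epsilon(W_\tau)$, so that $Z_K(W_\tau)\leq\epsilon$. As $\tau$ is a finite stopping time, the signs $\xi_{\tau+1},\xi_{\tau+2},\ldots$ are again independent and uniform. Define $P'_j$ and $Y'$ from these signs in the same way as $P_j$ and $Y$. Lemma~\ref{lemUnroll}, applied to $W_\tau$, gives
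$$Z_K(W_n)\leq\big(q^{Y'}\epsilon\big)^{2^{P'_{n-\tau}}}\quad\text{for all }n\geq\tau.$$
Let $A$ be the event $\{q^{Y'}\epsilon<1\}$. Markov's inequality gives $\mathbb{P}(A^c)\leq3/\log_q(1/\epsilon)$. By the strong law of large numbers, $P'_{n-\tau}/n\to\frac12>\beta$ almost surely. So almost surely on $A$, all large $n$ satisfy $Z_K(W_n)\leq z_n$, which by \eqref{eqSmallest} means $H_{z_n}(W_n)\subset K$. Therefore,
\begin{align*}
\liminf_{n\to\infty}R_n=\liminf_{n\to\infty}\mathbb{E}\log|G/H_{z_n}(W_n)|
&\stackrel{(a)}{\geq}\mathbb{E}\big(\mathbf{1}_A\log|G/K|\big)\\
&\stackrel{(b)}{\geq}I(W)-\epsilon-\frac{3\log q}{\log_q(1/\epsilon)},
\end{align*}
where (a) is Fatou's lemma, and (b) follows from Theorem~\ref{theStop} and $\log|G/K|\leq\log q$. Now let $\epsilon\to0$.
\end{proof}

Theorem~\ref{theRate} is all that the code construction needs. It also implies the multilevel polarization theorems \cite[Theorems 2 and 3]{NR}.

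\begin{mycor}
\label{corPolar}
Let $\delta>0$ and $0<\beta<\frac12$. For all but a vanishing fraction of the $s\in S_n$, as $n\to\infty$, there is a subgroup $H_s$ with
$$\big|I(W^s)-\log|G/H_s|\big|<\delta,\qquad\big|I(W^s[H_s])-\log|G/H_s|\big|<\delta,\qquad F(W^s[H_s])<2^{-2^{\beta n}}.$$
\end{mycor}
\begin{proof}
Take $z_n$, $H_s$ and $R_n$ from Theorem~\ref{theRate}, applied with an exponent $\beta'\in(\beta,\frac12)$, and let $n$ be large. By Proposition~\ref{propFid}, both $F(W^s[H_s])$ and $\mathbb{P}_e(W^s[H_s])$ are at most $qz_n<2^{-2^{\beta n}}$. Data processing and Fano's inequality give, for every $s$,
$$I(W^s)\geq I(W^s[H_s])\geq\log|G/H_s|-\eta_n,\qquad\text{where }\eta_n=h(qz_n)+qz_n\log q\to0.$$
The numbers $I(W^s)-\log|G/H_s|+\eta_n$ are thus nonnegative. Their average is $I(W)-R_n+\eta_n$, which tends to zero by Theorem~\ref{theRate}. By Markov's inequality, all but a vanishing fraction of them are less than $\delta$. Together with the last display, this proves the first two inequalities.
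\end{proof}

\section{Polar code construction}
\label{secCode}

Fix $\delta>0$ and $0<\beta<\beta'<\frac12$. Let $N=2^n$ and $z=2^{-N^{\beta'}}$, and put $H_s=H_z(W^s)$ for $s\in S_n$. By Theorem~\ref{theRate}, every sufficiently large $n$ satisfies
\begin{equation}
\label{eqChoice}
R:=\frac1N\sum_{s\in S_n}\log|G/H_s|>I(W)-\delta\qquad\text{and}\qquad2N\sqrt{qz}<2^{-N^\beta}.
\end{equation}
A message is a family of cosets $(a^s)_{s\in S_n}$ with $a^s\in G/H_s$, so the rate of the code is $R$. For each $s$, the sender and the receiver agree on a frozen section mapping $f_s:G/H_s\longrightarrow G$, that is, a choice of a representative $f_s(a)\in a$ of each coset. The sender forms $u=(u^s)_{s\in S_n}$ with $u^s=f_s(a^s)$.

\subsection{Encoder}

The codeword is $\mathcal{E}_n(u)\in G^N$, where $\mathcal{E}_0$ is the identity and
$$\mathcal{E}_n(u)=\big(\mathcal{E}_{n-1}(v),\mathcal{E}_{n-1}(w)\big),\qquad v^r=u^{(r,-)}+u^{(r,+)},\qquad w^r=u^{(r,+)}\qquad(r\in S_{n-1}).$$
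This takes $\frac N2\log_2N$ additions in $G$. The codeword is sent through $N$ copies of $W$. We denote the joint output system by $B$ and its state by $\rho_u^B$.

Order $S_n$ lexicographically, with $-$ before $+$, and write $u^{<s}=(u^r)_{r<s}$. If $u$ is uniform in $G^{S_n}$, then the channel $u^s\longrightarrow(B,u^{<s})$ is $W^s$, up to a relabelling of the output. This follows by induction on $n$. The vectors $v$ and $w$ are independent and uniform, and $u^{<(r,-)}$ is a relabelling of $(v^{<r},w^{<r})$. Let $B'$ and $B''$ be the two halves of $B$. Then $v^r\longrightarrow(B',v^{<r})$ and $w^r\longrightarrow(B'',w^{<r})$ are independent copies of $W^r$, with inputs $u^{(r,-)}+u^{(r,+)}$ and $u^{(r,+)}$. So $u^{(r,-)}$ sees $(W^r)^-$, and $u^{(r,+)}$, whose output also includes $u^{(r,-)}$, sees $(W^r)^+$.

\subsection{Quantum successive cancellation decoder}

For each $s$, take an optimal POVM $\{\Pi_{s,a}:\;a\in G/H_s\}$ for $W^s[H_s]$. It acts on $B$ and on a classical register holding $u^{<s}$. For each value $y$ of this register, the diagonal blocks $\Pi_{s,a|y}=\langle y|\Pi_{s,a}|y\rangle$ form a POVM on $B$. Define
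$$e_s(u)=1-\Tr\left(\Pi_{s,\,u^s+H_s|u^{<s}}\;\rho_u^B\right).$$
If $U$ is uniform in $G^{S_n}$, the description of $W^s$ above and Proposition~\ref{propFid} give
\begin{equation}
\label{eqStage}
\mathbb{E}\,e_s(U)=\mathbb{P}_e(W^s[H_s])\leq qZ_{H_s}(W^s)\leq qz.
\end{equation}

The decoder visits the indices $s$ in increasing order. Given its earlier estimates $\hat u^{<s}$, it measures $B$ with the Kraus operators $\sqrt{\Pi_{s,a|\hat u^{<s}}}$, $a\in G/H_s$. On the outcome $a$, it sets $\hat u^s=f_s(a)$.

\subsection{Performance of polar codes}

Decoding succeeds exactly when the outcome at each stage $s$ is $u^s+H_s$, and in that case every stage uses the true value of $u^{<s}$. The probability of success given $u$ is therefore the trace in Lemma~\ref{lemUnion}, with $\rho=\rho_u^B$ and with the operators $\Pi_{s,\,u^s+H_s|u^{<s}}$ taken in increasing order of $s$. Hence the probability of error given $u$ is at most $2\sum_s\sqrt{e_s(u)}$.

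Now draw each representative $f_s(a)$ independently and uniformly from $a$, and draw the message uniformly. The resulting vector $U$ is uniform in $G^{S_n}$, so the average probability of error satisfies
$$\overline{P}_e\leq2\sum_{s\in S_n}\mathbb{E}\sqrt{e_s(U)}\stackrel{(a)}{\leq}2N\sqrt{qz}\stackrel{(b)}{<}2^{-N^\beta},$$
where (a) follows from Jensen's inequality and \eqref{eqStage}, and (b) from \eqref{eqChoice}. Some fixed choice of the section mappings does at least as well as the average. This completes the proof of the main result.

\begin{mythe}[{Nasser and Renes \cite[Theorem 4]{NR}}]
\label{theMain}
Let $W$ be a cq-channel whose input alphabet is a finite Abelian group, and let $\delta>0$ and $0<\beta<\frac12$. For every sufficiently large $n$, the group operation yields a polar code of blocklength $N=2^n$ and rate $R>I(W)-\delta$ that can be encoded in $O(N\log N)$ operations and whose probability of error under quantum successive cancellation decoding is less than $2^{-N^\beta}$.
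\end{mythe}

\section{Conclusion}

The polar coding theorem for cq-channels follows from the conservation of information, the two fidelity recursions of Proposition~\ref{propStep}, and a stopping time. Multilevel polarization comes afterwards: once the decodable quotients account for all of the information on average, they must do so in almost every synthetic channel. Applied to a product group, Corollary~\ref{corPolar} also gives the polarization statement for cq multiple access channels in \cite[Section VIII]{NR}. We have not revisited the multiple access codes discussed there.

As in \cite{NR}, the decoder is not known to have an efficient implementation for general channels. Our argument also does not give a blocklength polynomial in $1/\delta$, because it waits for a long run of plus signs.

\appendices

\section{Proof of Proposition~\ref{propFid}}
\label{appFid}

For (i), form the block rows $L=(\sqrt{A_1}\;\sqrt{A_2}\;\cdots)$ and $L'=(\sqrt{A'_1}\;\sqrt{A'_2}\;\cdots)$. Then $A:=\sum_iA_i=LL^\dagger$ and $A':=\sum_jA'_j=L'L'^\dagger$. The polar decomposition gives partial isometries $T$ and $T'$ with $\sqrt A=TL^\dagger$ and $\sqrt{A'}=L'T'$. Hence
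$$F(A,A')=\|TL^\dagger L'T'\|_1\leq\|L^\dagger L'\|_1\leq\sum_{i,j}\Big\|\sqrt{A_i}\sqrt{A'_j}\Big\|_1,$$
where the last step is the triangle inequality over the blocks of $L^\dagger L'$.

For (ii), the case $H=G$ is trivial, so let $r=|G/H|\geq2$. By (i),
$$(r-1)F(W[H])=\frac1r\sum_{D\neq D'}F(\rho_D,\rho_{D'})\leq\frac1{r|H|}\sum_{x\in G}\sum_{d\notin H}F(\rho_x,\rho_{x+d})=\sum_{d\notin H}F_d(W)\leq qZ_H(W).$$
The left side is at least $F(W[H])$, and it is at least $\mathbb{P}_e(W[H])$ by \eqref{eqBK}.

\section{Proof of Lemma~\ref{lemUnion}}
\label{appUnion}

Let $M_i=\sqrt{\Pi_i}$ and $t=\|M_r\cdots M_1\sqrt\rho\|_2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The quantity to be bounded is $1-t^2\leq2(1-t)$. Since $\|\sqrt\rho\|_2=1$,
$$1-t\leq\big\|(I-M_r\cdots M_1)\sqrt\rho\big\|_2\stackrel{(a)}{\leq}\sum_{i=1}^r\big\|(I-M_i)\sqrt\rho\big\|_2\stackrel{(b)}{\leq}\sum_{i=1}^r\sqrt{1-\Tr(\Pi_i\rho)},$$
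where (a) holds because $I-M_r\cdots M_1=\sum_iM_r\cdots M_{i+1}(I-M_i)$ and each $M_j$ is a contraction, and (b) holds because $(I-M_i)^2\leq I-M_i^2$.

\section{Proof of Proposition~\ref{propStep}}
\label{appStep}

The states $\rho_x^+$ are block diagonal in $u$, and each block is a tensor product. Therefore,
$$F(\rho^+_x,\rho^+_{x+d})=\frac1q\sum_{u\in G}F(\rho_{u+x},\rho_{u+x+d})F(\rho_x,\rho_{x+d})=F_d(W)F(\rho_x,\rho_{x+d}).$$
Averaging over $x$ gives $F_d(W^+)=F_d(W)^2$. For the minus channel, Proposition~\ref{propFid}(i) gives
$$F(\rho^-_x,\rho^-_{x+d})\leq\frac1q\sum_{u,e\in G}F(\rho_{x+u},\rho_{x+u+d+e})F(\rho_u,\rho_{u+e}).$$
Averaging over $x$ turns the first factor into $F_{d+e}(W)$. The average over $u$ then turns the second factor into $F_e(W)$.

\end{document}
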